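\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ek}{\cur{E}_K}
\newcommand{\ekd}{\cur{E}_K^\dagger}
\newcommand{\rk}{\cur{R}_K}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
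\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DA}{DA}

\title{Independence of $\ell$ over Laurent series fields: open and singular varieties in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a finite field of characteristic $p$, and $X$ a variety over $k\lser{t}$, not assumed to be smooth or proper. We prove that if $p$ is large compared with the ambient dimension and the degrees of the equations of $X$, then the Frobenius semisimplified Weil--Deligne representation attached to each individual cohomology group of $X$, with or without supports, is defined over $\Q$ and independent of $\ell$. This includes the monodromy operator and the case $\ell=p$, and no condition is imposed on the reduction of $X$.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

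Let $k$ be a finite field of characteristic $p$, and $F=k\lser{t}$. In \cite{LP15}, Lazda and P\'al used rigid cohomology over the bounded Robba ring, together with a functor of Marmora \cite{Mar}, to attach $p$-adic Weil--Deligne representations to smooth curves over $F$. They showed that these satisfy the weight-monodromy conjecture and agree with their $\ell$-adic counterparts. The construction was extended to all varieties in \cite{LP16}. For every variety $X/F$, that is every separated $F$-scheme of finite type, and for every prime $\ell$, we thus have Weil--Deligne representations
$$H^i_\ell(X),\qquad H^i_{c,\ell}(X).$$
As $\ell$ varies, each of these two families is conjectured to be \emph{weakly compatible} \cite[\S3]{CL}: their Frobenius semisimplifications should be defined over $\Q$ and independent of $\ell$.

For smooth and proper $X$ this is a theorem of Chiarellotto and Lazda \cite{CL}; see also Lu and Zheng \cite{LZ} for $\ell\neq p$. For general $X$ and $\ell\neq p$, Zheng \cite{Zhe} proved independence of $\ell$ for the alternating sum of traces. Uniform constructibility \cite{KL} also shows that in a fixed family over $\Z$ the Betti numbers are independent of $\ell$ once $p$ is large. Two difficulties separate these results from the conjecture. For open or singular varieties, an eigenvalue of Frobenius can occur in several degrees and cancel in the alternating sum. Moreover, the cohomology is mixed, so the eigenvalues no longer determine the monodromy operator. Our main result overcomes both difficulties in large characteristic.

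\begin{thrm}[\ref{main}, \ref{degree}]
\begin{enumerate}
\item Let $\cur{X}\to S$ be a separated morphism of schemes of finite type over $\Z$. Then there is an integer $m\geq1$ with the following property. For every finite field $k$ of characteristic $p\nmid m$, every $x\in S(k\lser{t})$ and every $i$, the families
$$\{H^i_\ell(\cur{X}_x)\}_\ell,\qquad \{H^i_{c,\ell}(\cur{X}_x)\}_\ell,$$
indexed by all primes including $\ell=p$, are weakly compatible.
\item In particular, for all $n,d$ there is a number $p_0(n,d)$ such that, if $p>p_0(n,d)$, the conjecture holds for every locally closed subscheme of $\PP^n_{k\lser{t}}$ defined by equations and inequations of degree at most $d$.
\end{enumerate}
\end{thrm}

The bound depends neither on $k$ nor on the coefficients of the equations, which are arbitrary Laurent series. We do not prove the conjecture for all $p$, and our bound is not explicit. Removing it would imply that homological equivalence over $\ol{\mathbb{F}}_p$ is independent of $\ell$, by a theorem of van Dobben de Bruyn \cite{vDdB}. Nor do we remove the Frobenius semisimplification, as can be done for smooth curves \cite[\S3]{CL}.

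The first section deals with cancellation between degrees. The idea is to use all primes at once. We show that the discriminant of the Lefschetz form on an odd dimensional variety is, up to squares, a single rational number for all $\ell$. We then suppose that the eigenvalues of Frobenius were distributed between the pieces of a liftable motive in a way depending on $\ell$, and construct a projective bundle whose discriminants violate this. The second section deals with monodromy. We show that the kernels of the powers of the monodromy operator are cut out by motives with good reduction, uniformly in $x$, and identify the action of Frobenius on them. A compatibility in rigid cohomology needed for $\ell=p$ is proved in the appendix.

Several of the ingredients are borrowed. Choosing a hyperplane section with a convenient Frobenius on its vanishing cohomology goes back to Deligne \cite[\S4.5]{WeilII}. Reading a discriminant off the characteristic polynomial of an isometry is classical, and was applied to Frobenius by Elsenhans and Jahnel \cite{EJ}. Our calculation on projective bundles is that of Bloch and Gieseker \cite{BG}, and our projectors are motivated cycles in the sense of Andr\'e \cite{And}. Corollary \ref{algebraic} is related to Milne's rationality conjecture for abelian varieties, the subject of the recent preprint \cite{OAI}, which we do not use.

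\section{Discriminants and $\ell$-independence over finite fields}\label{finite}

In this section $k$ is a finite field with $q$ elements, of odd characteristic $p$. We write $W=W(k)$ and $K=W[1/p]$, and $K^{\mathrm{un}}$ is the maximal unramified extension of $K$. Frobenius always means geometric Frobenius, and cycles have rational coefficients.

\subsection{Discriminants of Lefschetz forms}

For $P$ smooth and projective over $\bar k$, let $H^i_\ell(P)$ denote \'etale cohomology with coefficients in $\Q_\ell$ if $\ell\neq p$, and crystalline cohomology with coefficients in $K^{\mathrm{un}}$ if $\ell=p$. We trivialise Tate twists. By \cite{WeilII,KM}, these theories satisfy the weak and hard Lefschetz theorems, and have the same Betti numbers and the same rational Frobenius polynomials. Their K\"unneth projectors are given by cycles which do not depend on $\ell$.

\begin{defn} A family $(d_\ell)_\ell$, with $d_\ell\in\Q_\ell^\times$ for $\ell\neq p$ and $d_p\in (K^{\mathrm{un}})^\times$, is \emph{rational modulo squares} if there is some $c\in\Q^\times$ such that $d_\ell/c$ is a square for all $\ell\neq p$, and $d_p/c$ has even valuation.
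\end{defn}

Such families form a group under multiplication.

\begin{lem}\label{even} Let $P/\bar k$ be smooth and projective of odd pure dimension $n+1$, let $L$ be very ample, and let $Z\in|2L|$ be smooth. Then $b_n(Z)$ is even, and the determinants of the intersection forms on $H^n_\ell(Z)$ are rational modulo squares.
\end{lem}

\begin{proof} Let $\ell\neq p$. We claim that the Witt class of $H^n_\ell(Z)$ is $2[A_\ell]$, for a quadratic space $A_\ell$ whose dimension is independent of $\ell$. If $n=0$ then $Z$ is an even number of points, so suppose $n\geq2$. By smooth and proper base change the class does not depend on $Z\in|2L|$.

Take general sections $s_1,s_2$ of $L$ and $s$ of $2L$. Put $Z_j=\{s_j=0\}$, $D=Z_1\cap Z_2$ and $B=D\cap\{s=0\}$. Blowing up $Z_2\times\{0\}$ in the pencil $s_1s_2=ts$ gives a family which is strictly semistable at $t=0$. Its special fibre $Z_0$ is the union of $Z_1$ and $Z_2'=\mathrm{Bl}_BZ_2$ along $D$. The two maps
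$$H^n_\ell(Z)\longleftarrow H^n_\ell(Z_0)\longrightarrow H^n_\ell(Z_1)\oplus H^n_\ell(Z'_2)$$
pull back the intersection forms to the same form on $H^n_\ell(Z_0)$.

The image of each map contains its own orthogonal complement. For the first, the image is the kernel of the monodromy operator $N$ by \cite[3.6.1]{WeilII}. Its orthogonal is the image of $N$, and $N^2=0$ because there are only two components \cite{RZ}. For the second, the image is the kernel of the difference $\rho$ of the two restrictions to $D$. Its orthogonal is the image of the transpose $\rho^t$, and $\rho\rho^t=0$ because the two normal bundles of $D$ are dual.

Both sides are therefore Witt equivalent to $H^n_\ell(Z_0)$ modulo its radical. The blow-up formula gives
$$[H^n_\ell(Z)]=2[H^n_\ell(Z_1)]-[H^{n-2}_\ell(B)],$$
and the claim follows by induction, applied to $B\subset D$.

Thus $b_n(Z)$ is even, and the determinant is $(-1)^{b_n(Z)/2+\dim A_\ell}$ up to a square. For $\ell=p$ the determinant has even valuation, since Poincar\'e duality is perfect on integral crystalline cohomology modulo torsion.
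\end{proof}

We will use the following theorem of Katz \cite[Theorem 2.2.4]{Kat}. Let $P$ be smooth, projective and connected of odd dimension at least $3$, and consider the family of all its smooth hypersurface sections of a given degree $\geq3$. If the vanishing cohomology has rank greater than $8$, then its geometric monodromy is Zariski dense in the full orthogonal group.

\begin{prop}\label{disc} Let $P/\bar k$ be smooth, projective and connected, of odd dimension $n+1\geq3$, and let $L$ be an ample $\Q$-divisor. Then the determinants of the forms
$$Q_L(v,v')=\int_P v\cup v'\cup L$$
on $H^n_\ell(P)$ are rational modulo squares.
\end{prop}

\begin{proof} Blow up a point, with exceptional divisor $E$, and replace $L$ by $L-aE$ for a small rational $a>0$. This adds an orthogonal summand $\langle\pm a\rangle$ to $Q_L$, so we may assume that $b_n(P)$ is even. After rescaling, we may also assume that $L$ is a large even multiple of a very ample divisor. For smooth $Z\in|L|$, the Lefschetz theorems give
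$$H^n_\ell(Z)=(H^n_\ell(P),Q_L)\perp V_\ell,$$
where $V_\ell$ is the vanishing cohomology. By Lemma \ref{even} the dimension of $V_\ell$ is even, and it suffices to treat $V_\ell$ for a single $Z$.

Descend $P$ and $L$ to a finite field, and fix one $\ell\neq p$. In an orthogonal group of even rank, the elements with no eigenvalue $\pm1$ form a non-empty Zariski open set. By the theorems of Katz and Chebotarev, there is thus a smooth $Z$, defined over some $\mathbb{F}_{q'}$, such that the isometry $g=(q')^{-n/2}\mathrm{Frob}$ of $V_\ell$ has no eigenvalue $\pm1$.

The characteristic polynomial of $g$ is rational, and is the same for all $\ell$ including $p$. Hence so is $c=\det(g-g^{-1})\neq0$. The form $((g-g^{-1})v,v')$ on $V_\ell$ is alternating and non-degenerate, so its determinant is a square. Therefore $V_\ell$ has determinant $c$ up to a square, for every $\ell$.
\end{proof}

\subsection{Special classes and idempotents}

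Fix an isomorphism $\ol K\cong\CC$, and put $\Lambda_\ell=\Q_\ell$ for $\ell\neq p$ and $\Lambda_p=\CC$. For $Y$ smooth and projective over $W$, write $H^i(Y)=H^i(Y(\CC),\Q)$. The comparison theorems give
$$H^i(Y)\otimes_\Q\Lambda_\ell\cong H^i_\ell(Y_{\bar k})\otimes\Lambda_\ell.$$
For $\ell=p$ we use \cite{BO,GM}, and rescale in each degree by the appropriate power of a square root of $2\pi\sqrt{-1}$. These isomorphisms then respect products, traces and specialisation of cycles. We identify homology with cohomology, and linear maps with classes on products, by Poincar\'e duality.

\begin{defn}
\begin{enumerate}
\item A family of classes $\xi_\ell\in H^{2j}(Y)\otimes\Lambda_\ell$ is \emph{algebraic} if there is one cycle on $Y_{\bar k}$ whose class is $\xi_\ell$ for every $\ell$.
\item A class $u\in H^{2j}(Y)$ is \emph{special} if it is a Hodge class and the constant family $(u)_\ell$ is algebraic.
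\item We let $\cur{A}\subset\prod_\ell\Lambda_\ell$ be the set of $a=(a_\ell)$ such that $au=(a_\ell u)_\ell$ is algebraic, for some $Y$ and some non-zero special class $u$ on $Y$.
\end{enumerate}
\end{defn}

Classes of cycles on $Y_\CC$ are special, and so are the K\"unneth projectors. Special classes are stable under products and algebraic correspondences. Taking exterior products shows that $\cur{A}$ is a $\Q$-algebra.

\begin{theo}\label{idem} The only idempotents of $\cur{A}$ are $0$ and $1$.
\end{theo}

We first improve the class $u$.

\begin{lem}\label{indec} Let $a\in\cur{A}$. After enlarging $k$, there are an even $n\geq4$, a geometrically connected smooth projective $Y_1/W$ of relative dimension greater than $n$, and a non-zero special class $u_1\in H_n(Y_1)$ with the following properties. The family $au_1$ is algebraic, and $u_1$ vanishes on every product of two cohomology classes of positive degree.
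\end{lem}

\begin{proof} Let $u\in H_{2b}(Y)$ be as in the definition. We may assume that $Y$ is geometrically connected, and, after multiplying by $\PP^1$, that $b\geq1$. Let $h$ be very ample on $Y$. Put $Y'=Y\times\PP^b$, with the product polarisation $h'$, and
$$u'=\sum_{j=0}^b(-1)^j(h^j\cap u)\times[\PP^j].$$
Then $u'\neq0$, and $h'\cap u'=0$ because the sum telescopes.

Put $n=2b+2$. Embed $Y'$ by $h'$ in a projective space, with codimension greater than $n$. Let $Y_1$ be the blow-up of this space along $Y'$, with exceptional divisor $E$. In degrees $\leq n$, the cohomology of $Y_1$ is the direct sum of the span of the powers of the hyperplane class $H$ and of the spaces $H^*(Y')E^j$ for $j\geq1$. The products are
$$H\cdot vE^j=(h'v)E^j,\qquad vE^j\cdot v'E^{j'}=(vv')E^{j+j'}.$$
Define $u_1(vE)=u'(v)$, and let $u_1$ vanish on the other summands. These formulae show that $u_1$ kills products. By the blow-up formula for Chow motives, $u\mapsto u_1$ is an algebraic correspondence. Hence $u_1$ is special and $au_1$ is algebraic.
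\end{proof}

\begin{proof}[Proof of Theorem \ref{idem}] Suppose that $\epsilon\in\cur{A}$ is an idempotent with $\epsilon_{\ell_0}=0$ and $\epsilon_{\ell_1}=1$. Take $Y_1,n,u_1$ as in Lemma \ref{indec} for $a=\epsilon$.

\emph{Step 1: vector bundles.} Put $Y_2=Y_1\times Y_1$, and let $\gamma$ be an $n$-dimensional cycle on $Y_{2,\bar k}$ with classes $\epsilon_\ell\,u_1\times u_1$. Its codimension $g$ is more than half the dimension of $Y_{2,\bar k}$, so $\gamma^2=0$. The Chern character identifies $K_0\otimes\Q$ with the rational Chow ring. Moreover, on a projective variety every element of $K_0$ is the difference of a vector bundle and a trivial bundle. For every sufficiently divisible integer $\nu$ there is therefore a vector bundle $E_\nu$ on $Y_{2,\bar k}$ with total Chern class $1+\nu\gamma$.

Fix finitely many such $\nu\neq0$, representing all classes of $\Q_{\ell_0}^\times\times\Q_{\ell_1}^\times$ modulo $g$th powers. After adding trivial bundles, we may assume that these $E_\nu$ have a common rank $r>g$.

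Put $Y_3=Y_2\times\PP^{r-g}$, which has relative dimension $n+r$. Let $h$ be a product polarisation on $Y_3$, symmetric in the two copies of $Y_1$. On $H^n(Y_3)$ we have the non-degenerate form $Q(v,v')=\int vv'h^r$, and the linearly independent functionals
$$\lambda_1=u_1\times\mathrm{pt}\times\mathrm{pt},\qquad\lambda_2=\mathrm{pt}\times u_1\times\mathrm{pt}.$$
Since $u_1$ kills products, evaluating $v\cup v'$ on $u_1\times u_1\times\mathrm{pt}$ gives the form $Q'=\lambda_1\otimes\lambda_2+\lambda_2\otimes\lambda_1$.

\emph{Step 2: a polynomial.} Define
$$\Delta(s)=\det(Q+sQ')/\det(Q)\in\Q[s].$$
Write $\lambda_j=Q(v_j,-)$. The $v_j$ are rational Hodge classes, and they are primitive because $\lambda_j$ kills multiples of $h$. By the Hodge--Riemann relations the matrix $G_{ij}=Q(v_i,v_j)$ is definite, and $G_{11}=G_{22}$ by symmetry. Hence
$$\Delta(s)=\bigl(1+s(G_{12}+G_{11})\bigr)\bigl(1+s(G_{12}-G_{11})\bigr)$$
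has two distinct non-zero rational roots.

\emph{Step 3: a projective bundle.} Let $E$ be the pullback of one of the $E_\nu$ to $Y_{3,\bar k}$. Then $P=\PP(E)$ has odd dimension $n'+1$, where $n'=n+2r-2$. For large rational $\tau$, the class $L=c_1(\cur{O}(1))+\tau h$ is ample. It satisfies $\sum_j(-1)^jc_jL^{r-j}=0$, where the $c_j$ are the Chern classes of $E$ formally twisted by $\tau h$. We have
$$H^{n'}_\ell(P)=U\oplus\bigl\{(L^{r-1}-c_1L^{r-2}+\dots\pm c_{r-1})v\ :\ v\in H^n_\ell(Y_{3,\bar k})\bigr\},$$
where $U=\bigoplus_{j=0}^{r-2}L^jH_\ell^{n'-2j}(Y_{3,\bar k})$.

Multiplication by $L$ takes the displayed element to $(-1)^{r-1}c_rv$. The two summands are thus orthogonal for $Q_L$, and on the second one $Q_L$ is $(-1)^{r-1}\int vv'c_r$. On $U$, the $(j,j')$ block of $Q_L$ vanishes for $j+j'<r-2$, and is the Poincar\'e pairing of $Y_3$ for $j+j'=r-2$. In a fixed basis of $H^*_\ell(Y_{3,\bar k})$, the determinant on $U$ is therefore independent of $E$.

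Since $n\geq4$, the class $u_1$ is killed by cap product with any divisor class. So in cohomology
$$c_r=\tau^rh^r+\nu\tau^{r-g}h^{r-g}\gamma=\tau^r\bigl(h^r+s\,[\gamma\times\mathrm{pt}]\bigr),\qquad s=\nu\tau^{-g}.$$
Apply Proposition \ref{disc} to $\PP(E)$ and to the projectivisation of the trivial bundle of rank $r$, and take the quotient. We find that the family $(\Delta(s\epsilon_\ell))_\ell$ is rational modulo squares.

\emph{Step 4: the contradiction.} Since $\Delta$ has a simple rational root, there is a non-empty open subset of $\Q_{\ell_0}^\times\times\Q_{\ell_1}^\times$ on which it has odd valuation in both coordinates. By our choice of the integers $\nu$ and weak approximation, we can choose $\nu$ and an arbitrarily large $\tau$ so that $s$ lies in this subset. Then $\delta=\Delta(s)\in\Q^\times$ has odd valuation at both $\ell_0$ and $\ell_1$.

Let $c\in\Q^\times$ represent the family of Step 3, whose entries are $1$ where $\epsilon_\ell=0$ and $\delta$ where $\epsilon_\ell=1$. For each $\ell\neq p$, one of $c$ and $c\delta$ is a square in $\Q_\ell$. A group is not the union of two proper subgroups, so by Chebotarev's theorem one of $c$ and $c\delta$ is a square in $\Q$. But $c$ has odd valuation at $\ell_1$, and $c\delta$ has odd valuation at $\ell_0$. This holds even if one of these primes is $p$, and gives the contradiction.
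\end{proof}

\begin{cor}\label{algebraic} If $a\in\cur{A}$ is a root of a non-zero polynomial with rational coefficients, then $a\in\Q$.
\end{cor}

\begin{proof} The algebra $\Q[a]$ is finite dimensional and reduced, so by Theorem \ref{idem} it is a number field. It embeds in $\Q_\ell$ for every $\ell\neq p$. A transitive permutation group of degree greater than one contains an element without fixed points, so Chebotarev's theorem forces $\Q[a]=\Q$.
\end{proof}

\subsection{Motives with good reduction}

For $S$ of finite type over a field of characteristic zero, let $\DA(S)$ be the triangulated category of constructible motives over $S$ with rational coefficients \cite{Ayo07,CD}. The motive of $f:Y\to S$ will mean $h(Y)=f_*\Q$. For $T\in\DA(\CC)$ we write $H^i(T)$ for its Betti cohomology \cite{Ayo10}, and we identify $H^i(T(j))$ with $H^i(T)$.

\begin{defn}
\begin{enumerate}
\item A motive in $\DA(\CC)$ is \emph{good} if it lies in the thick subcategory generated by the $h(Y_\CC)(j)$, for $Y$ smooth and projective over $W$.
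\item If $T$ is good, a subspace $B\subset H^i(T)$ is \emph{admissible} if it is the image of $H^i(T')$ for some morphism $T'\to T$ of good motives.
\item A \emph{Frobenius} on $H^i(T)$ is a family $\phi=(\phi_\ell)$ of automorphisms of the spaces $H^i(T)\otimes\Lambda_\ell$. A subspace $B\subset H^i(T)$ is \emph{stable} if every $\phi_\ell$ preserves $B\otimes\Lambda_\ell$.
\item A Frobenius is \emph{rational} if, for every stable admissible $B$, the characteristic polynomial of $\phi_\ell$ on $B\otimes\Lambda_\ell$ has coefficients in $\Q$ and is independent of $\ell$.
\end{enumerate}
\end{defn}

Images of admissible subspaces under morphisms of good motives are admissible. So are inverse images, and in particular kernels. Indeed, given $T\to T''\leftarrow T'$, one uses the fibre of $T\oplus T'\to T''$.

\begin{prop}\label{pure} If $Y$ is smooth and projective over $W$, then the Frobenius of $Y_k$ is rational on $H^i(Y)$.
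\end{prop}

\begin{proof} Let $B$ be stable, and equal to the image of $H^i(T)$ for a morphism $T\to h(Y_\CC)$ with $T$ good. By Bondarko's theory \cite[\S\S2--6]{Bon}, the motive $T$ has a bounded weight complex $T^\bu$, functorial up to homotopy. Its terms are summands of finite sums of motives $h(Y'_\CC)(j)[2j]$, with $Y'$ smooth and projective over $W$. The spectral sequence
$$E_1^{a,b}=H^b(T^a)\Rightarrow H^{a+b}(T)$$
degenerates at $E_2$ and gives the weight filtration, for which morphisms are strict. So $B$ is the image of the kernel of $H^i(T^0)\to H^i(T^1)$. Absorbing twists into products with projective spaces, and complementary projectors into the differential, we obtain
$$B=\alpha(\ker\beta),\qquad H^i(Y)\overset{\alpha}{\longleftarrow}H^{i_1}(Y_1)\overset{\beta}{\longrightarrow}H^{i_2}(Y_2).$$
Here $Y_1,Y_2$ are smooth and projective over $W$, and $\alpha,\beta$ are induced by cycles over $\CC$.

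Call a linear map $f$ between such cohomology groups \emph{almost special} if $f\otimes u$ is special for some non-zero special $u$. These maps are stable under linear combinations, composition and transposition. We claim that the inverse of a special isomorphism $\theta$, say of rank $b$, is almost special. The class $\det\theta$ is non-zero, and it is special because it is the antisymmetrisation of $\theta^{\otimes b}$. By Cramer's rule, $\theta^{-1}\otimes\det\theta$ is obtained from $\theta^{\otimes(b-1)}\otimes\mathrm{id}\otimes\mathrm{id}$ by a rational combination of permutations of the factors. The two identity maps, of the source and the target of $\theta$, are K\"unneth projectors. This proves the claim.

Choose ample classes on $Y,Y_1,Y_2$. The claim shows that the inverses of the hard Lefschetz isomorphisms are almost special, and hence so are the projectors of the Lefschetz decomposition. Consequently, if $f$ is almost special, so is its adjoint $f^\dagger$ for the usual polarisations of these Hodge structures. By positivity, the orthogonal projector $\pi$ onto $\ker\beta$ is a rational polynomial in $\beta^\dagger\beta$. Likewise, the orthogonal projector $e$ onto $B$ is a rational polynomial in $\alpha\pi\alpha^\dagger$. Hence $e\otimes u$ is special for some non-zero special $u$.

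Contracting the corresponding cycle with the graph of the $j$th power of Frobenius shows that the family
$$a_\ell=\Tr(\phi_\ell^j\circ e)=\Tr(\phi_\ell^j\mid B\otimes\Lambda_\ell)$$
belongs to $\cur{A}$. Each $a_\ell$ is a sum of $j$th powers of some of the roots of the Frobenius polynomial of $H^i(Y)$. So all the $a_\ell$ are roots of one non-zero rational polynomial. By Corollary \ref{algebraic} we have $a\in\Q$, for every $j\geq1$, and the result follows.
\end{proof}

\begin{lem}\label{dev} Let $V',V,V''$ be cohomology groups of good motives, each with a Frobenius, and assume that those on $V'$ and $V''$ are rational. The Frobenius $\phi$ on $V$ is then rational in either of the following situations, where all maps are induced by morphisms of motives, up to shifts and twists.
\begin{enumerate}
\item There is an exact sequence $V'\to V\to V''$ commuting with Frobenius.
\item There are commuting nilpotent maps $N_1,\dots,N_r:V\to V$ with $N_j\phi=q\phi N_j$, and a map $V'\to V$ commuting with Frobenius whose image is $\bigcap_j\ker N_j$.
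\end{enumerate}
\end{lem}

\begin{proof} Let $B\subset V$ be stable and admissible, and write $f:V'\to V$. Then $B\cap f(V')=f^{-1}(B)/\ker f$ is a quotient of two stable admissible subspaces of $V'$. Its characteristic polynomial is thus rational and independent of $\ell$. In case (1), the remaining quotient of $B$ is its image in $V''$, which is stable and admissible.

In case (2), let $a$ be the least integer such that all monomials of degree $a$ in the $N_j$ kill $B$. We use lexicographic induction on $(a,\dim B)$. If $a\leq1$, then $B\subset f(V')$. Otherwise choose $j$ with $N_jB\neq0$. The induction hypothesis applies to both $B\cap\ker N_j$ and $N_jB$, and these determine the characteristic polynomial on $B$.
\end{proof}

\section{Monodromy and $\ell$-independence}\label{local}

We now return to $F=k\lser{t}$, with Weil group $W_F$. As in \cite{LP15}, we write $\ekd$, $\ek$, $\rk$ and $\rk^+$ for the bounded Robba ring, the Amice ring, the Robba ring and the ring of functions on the open unit disc.

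\subsection{Weil--Deligne representations}

We use the following facts from \cite{LP16}; see also \cite[\S2]{CL}. For a variety $X/F$, the groups $H^i_\rig(X/\ekd)$ and $H^i_{c,\rig}(X/\ekd)$ are $(\varphi,\nabla)$-modules, and their base change to $\ek$ is classical rigid cohomology. They satisfy excision and are compatible with finite separable extensions of $F$. Cohomology without supports satisfies descent for proper hypercovers, as in \cite{Tsu03a}. Base changing to $\rk$ and applying Marmora's functor gives the $K^{\mathrm{un}}$-valued Weil--Deligne representations $H^i_p(X)$ and $H^i_{c,p}(X)$.

\begin{defn}[\cite{CL}, \S3] A family $\{V_\ell\}$ of Weil--Deligne representations is \emph{weakly compatible} if the character of $W_F$ on each graded piece of the monodromy filtration takes values in $\Q$ and is independent of $\ell$.
\end{defn}

By \cite[Proposition 8.9]{Del73}, this is equivalent to compatibility of the Frobenius semisimplifications. The goal of this section is the following.

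\begin{theo}\label{main} Let $\cur{X}\to S$ be a separated morphism of schemes of finite type over $\Z$. There is an integer $m\geq1$ such that, for every finite field $k$ of characteristic $p\nmid m$, every $x\in S(k\lser{t})$ and every $i$, the families $\{H^i_\ell(\cur{X}_x)\}_\ell$ and $\{H^i_{c,\ell}(\cur{X}_x)\}_\ell$ are weakly compatible. Here $\ell$ ranges over all primes, including $p$.
\end{theo}

We will check weak compatibility in the following form.

\begin{lem}\label{kernels} Suppose that $\Tr(w\mid\ker N^j)$ is rational and independent of $\ell$, for all $j\geq1$ and all $w\in W_F$ lifting a positive power of Frobenius. Then $\{V_\ell\}$ is weakly compatible.
\end{lem}

\begin{proof} Let $w_1$ lift Frobenius. Its characteristic polynomial on $\ker N^j$ is rational and independent of $\ell$, with non-zero constant term. For any $w\in W_F$, this polynomial gives a linear recurrence for $\Tr(ww_1^a\mid\ker N^j)$, $a\in\Z$. The hypothesis therefore holds for all $w$.

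Let $P_a$ be the kernel of $N$ on the graded piece of index $-a$. In the Grothendieck group of representations of $W_F$ we have
$$[\ker N^{j+1}/\ker N^j]=\sum_{a\geq j}[P_a(-j)].$$
This determines the characters of the $P_a$, and each graded piece is a sum of twists of them.
\end{proof}

\subsection{Spreading out}

By Noetherian induction, to prove Theorem \ref{main} we may assume that $S$ is integral, and replace it by any non-empty open subscheme. There is nothing to prove if $S_\Q$ is empty. We thus assume that $S$ is affine and smooth over $\Z[1/m]$, where $6\mid m$, and we allow ourselves to enlarge $m$.

\begin{defn} An $S$-scheme is \emph{elementary} if it is the complement of a relative strict normal crossings divisor in a smooth projective $S$-scheme. A \emph{diagram} is a morphism $\cur{V}_\bu\to\cur{U}_\bu$ of truncated semi-simplicial elementary $S$-schemes, where $\cur{V}_\bu$ may be empty. Its cohomology, in any theory, is that of the fibre of $R\Gamma(\cur{U}_\bu)\to R\Gamma(\cur{V}_\bu)$. Its motive in $\DA(S_\Q)$ is defined in the same way.
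\end{defn}

Apply resolution of singularities over the generic point of $S$, as in \cite[\S6]{HodgeIII}, and shrink $S$. We obtain two diagrams which compute $H^i$ and $H^i_c$ of all fibres of $\cur{X}\to S$, in all degrees where these can be non-zero. The first is a sufficiently long truncated proper hypercover of $\cur{X}$. The second comes from such hypercovers of a compactification of $\cur{X}$ and of its boundary.

We enlarge these to a finite ordered list $\cur{L}$ of diagrams with the following property. Each member is either a smooth projective $S$-scheme, or sits in an exact triangle with shifts and twists of two earlier members. The triangles are of three kinds: the one defining relative cohomology, those obtained by lowering the truncation level, and Gysin triangles which fill in one component of a normal crossings divisor.

The relative Betti and $\ell$-adic cohomology sheaves of a diagram are local systems, and commute with base change. Their local monodromy in characteristic zero is quasi-unipotent. A quasi-unipotent matrix congruent to $1$ modulo $3$ is unipotent. So by trivialising lattices in the $3$-adic sheaves modulo $3$, we get a finite \'etale Galois cover $S'\to S$, with group $\Gamma$, on which all members of $\cur{L}$ have unipotent local monodromy.

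Using equivariant resolution over $\Q$ and enlarging $m$, choose:
\begin{itemize}
\item a $\Gamma$-equivariant smooth projective compactification $\ol S$ of $S'$ over $\Z[1/m]$, whose boundary $Z=\bigcup Z_j$ has relative strict normal crossings, with each $Z_j$ smooth and $\Gamma$-stable;
\item for each smooth projective $\cur{Y}\in\cur{L}$, a $\Gamma$-equivariant extension $\bar f:\ol{\cur{Y}}\to\ol S$ of $\cur{Y}_{S'}\to S'$, with $\ol{\cur{Y}}$ smooth and projective over $\Z[1/m]$.
\end{itemize}

We will need Ayoub's unipotent nearby cycles functor $\Upsilon$ \cite[Chapter 3]{Ayo07}. It is triangulated and preserves constructible motives. It comes with a specialisation map $i^*\to\Upsilon j^*$ and a monodromy operator $\Upsilon\to\Upsilon(-1)$. Under Betti realisation these become the usual unipotent nearby cycles, the specialisation map and, up to normalisation, the logarithm of monodromy. See \cite{Ayo10}, \cite[\S11]{Ayo14} and \cite{Pha}.

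Let $Z_I^\circ$ be the locus of points lying on exactly the $Z_j$ with $j\in I$. Choose local equations for these divisors, and apply $\Upsilon$ for each of them in turn to the motive of $\cur{U}\in\cur{L}$. Locally on $Z^\circ_{I,\Q}$ this gives a motive $\Upsilon_I(\cur{U})$, with operators $N_j$ for $j\in I$. Since the monodromy is unipotent, the cohomology of its fibre at a complex point $y$ is the cohomology of $\cur{U}$ at a nearby point of $S'(\CC)$. On it the $N_j$ act as the logarithms of the monodromies around the $Z_j$.

\begin{lem}\label{strata} After enlarging $m$, the scheme $\ol S$ is a finite union of $\Gamma$-stable locally closed subschemes $\Sigma$, each smooth over $\Z[1/m]$ and contained in some $Z_I^\circ$, with the following properties.
\begin{enumerate}
\item The restrictions to $\Sigma_\Q$ of all the $\Upsilon_I(\cur{U})$ and $h(\ol{\cur{Y}})$ are defined, and lie in the thick subcategory generated by twists of the motives of finitely many smooth projective $\Sigma$-schemes.
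\item Each $\ol{\cur{Y}}\times_{\ol S}\Sigma$ has a $\Gamma$-equivariant truncated proper hypercover by smooth projective $\Sigma$-schemes, long enough to compute the cohomology of its fibres in all degrees up to $2\dim\ol{\cur{Y}}$.
\end{enumerate}
\end{lem}

\begin{proof} Consider a $\Gamma$-stable reduced closed subscheme of some $Z^\circ_{I,\Q}$. Over a field of characteristic zero, $\DA$ is generated by twists of motives of smooth projective varieties. So (1) holds at the generic points of this subscheme, and by continuity of $\DA$ \cite{CD} it holds on a dense open subset. Property (2) holds on a dense open subset by equivariant resolution and generic smoothness. Shrink this subset so that it is smooth and $\Gamma$-stable, and continue with its complement. This process gives finitely many schemes over $\Q$, which we spread out over $\Z[1/m]$.
\end{proof}

The integer $m$ is now fixed. Let $p\nmid m$ and $x\in S(F)$, and let $w\in W_F$ lift a positive power of Frobenius.

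Choose a finite Galois extension $F''/F$ splitting the $\Gamma$-torsor $x^*S'$, and let $F'$ be the fixed field of $w$ in $F''\bar k$. Then $F'/F$ is finite and separable, $F'\bar k=F''\bar k$, and $w$ is a Frobenius element for $F'$. Replace $F$ by $F'$. The torsor $x^*S'$ is now unramified, so it comes from a $\Gamma$-torsor over $k$, and hence from one over $W$. Base change all of our $\Gamma$-equivariant schemes to $W$ and twist them by this torsor, keeping the same notation. This changes nothing over a finite unramified extension of $W$, and $x$ now lifts to $S'(F)$.

By properness $x$ extends to a point of $\ol S(k\pow{t})$. Its closed point $y_0$ lies in some $\Sigma$, and we lift it to $y\in\Sigma(W)$. Choose \'etale coordinates $t_1,\dots,t_d$ on $\ol S$ centred at $y$, such that $Z$ is given by $t_1\cdots t_r=0$. For $j\leq r$, let $e_j$ be the $t$-adic valuation of $x^*t_j$. Put
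$$V^i(\cur{U})=H^i\bigl(y_\CC^*\Upsilon_I(\cur{U})\bigr),\qquad N=e_1N_1+\dots+e_rN_r.$$
By Lemma \ref{strata}(1), the space $V^i(\cur{U})$ is a cohomology group of a good motive, and the subspaces $\ker N^j$ are admissible.

The motives $h(\ol{\cur{Y}}_{y,\CC})$ are good for the same reason. By Lemma \ref{strata}(2), their cohomology $H^i(\ol{\cur{Y}}_y)$ is computed by a truncated hypercover $Y_\bu$ with smooth projective terms over $W$. Thus $H^i(\ol{\cur{Y}}_y)\otimes\Lambda_\ell$ is identified with the \'etale or rigid cohomology of $\ol{\cur{Y}}_{y_0}$, and $H^i(\ol{\cur{Y}}_y)$ acquires a Frobenius. This Frobenius is rational, by Proposition \ref{pure} and repeated use of Lemma \ref{dev}(1).

\subsection{Comparison with complex monodromy}

We next identify the cohomology of $\cur{U}_x$ with $V^i(\cur{U})$. For $\ell\neq p$, we use $w$ as the Frobenius element in the construction of Weil--Deligne representations.

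\begin{prop}\label{comp} For $\cur{U}\in\cur{L}$ and every $\ell$ there are isomorphisms
$$H^i_\ell(\cur{U}_x)\otimes\Lambda_\ell\cong V^i(\cur{U})\otimes\Lambda_\ell$$
with the following properties, where $\phi_\ell$ denotes the action of $w$.
\begin{enumerate}
\item The monodromy operator is a non-zero multiple of $N$.
\item The long exact sequences attached to the triangles in $\cur{L}$ commute with $\phi$, after multiplying $\phi$ by $q$ on terms twisted by $(-1)$.
\item If $\cur{Y}\in\cur{L}$ is smooth and projective, then $N_j\phi=q\phi N_j$ on $V^i(\cur{Y})$, and the specialisation map $H^i(\ol{\cur{Y}}_y)\to V^i(\cur{Y})$ commutes with Frobenius.
\end{enumerate}
\end{prop}

\begin{proof}[Proof for $\ell\neq p$] Let $\cur{O}$ and $\cur{O}^{\mathrm{sh}}$ be the henselisation and strict henselisation of $\ol S$ at $y_0$. The cohomology of $\cur{U}$ is a lisse sheaf on $\Spec\cur{O}\setminus Z$, through which $x$ factors. The generic points of $Z$ have characteristic zero, so Abhyankar's lemma gives
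$$\pi_1(\Spec\cur{O}^{\mathrm{sh}}\setminus Z)=\prod_{\ell'\neq p}\Z_{\ell'}(1)^r.$$
The loops around the $Z_j$ at $y_\CC$ map to the standard generators. A choice of path therefore identifies the stalk at $x$ with $V^i(\cur{U})\otimes\Q_\ell$, naturally in the sheaf. This gives (2).

The inertia group of $F$ maps to the $j$th factor by $e_j$ times the tame character, which gives (1). Conjugation by $w$ acts on the above group by $q^{-1}$, which gives the relation in (3). Finally, proper base change identifies the specialisation map with
$$H^i(\ol{\cur{Y}}_{y_0}\otimes\bar k,\Q_\ell)=H^i(\ol{\cur{Y}}_{\cur{O}^{\mathrm{sh}}},\Q_\ell)\longrightarrow H^i(\cur{Y}_x\otimes F^{\mathrm{sep}},\Q_\ell),$$
and this is Galois equivariant.
\end{proof}

\begin{proof}[Proof for $\ell=p$] Lift $x$ to $\tilde x\in\ol S(W\pow{t})$, in such a way that $\tilde x(0)=y$ and $\tilde x^*t_j\in t^{e_j}W\pow{t}^\times$ for $j\leq r$. To do so it suffices to lift the power series $x^*t_j$.

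Let $\cur{H}$ be the $i$th relative de Rham cohomology of $\cur{U}$ over $S'_K$. Let $\ol{\cur{H}}$ be its canonical logarithmic extension to $\ol S_K$, with nilpotent residues $\Res_j$. The Riemann--Hilbert correspondence identifies $\ol{\cur{H}}_y\otimes\CC$ with $V^i(\cur{U})\otimes\CC$, naturally in $\cur{H}$, and takes $\Res_j$ to $-N_j/2\pi\sqrt{-1}$.

Compactify the terms of $\tilde x^*\cur{U}$ compatibly over $W\pow{t}$ and complete $p$-adically. This gives smooth and proper frames for $\cur{U}_x$. Restricting algebraic differential forms to strict neighbourhoods respects the Gauss--Manin filtration of \cite[\S1.3]{LP15}, so we get a horizontal map
\begin{equation}\label{dr}
\tilde x^*\cur{H}\otimes\ekd\longrightarrow H^i_\rig(\cur{U}_x/\ekd).
\end{equation}
Over $\ek$ this is the classical comparison map from the de Rham cohomology of a lift. It is an isomorphism for smooth projective schemes. It respects the three kinds of triangles in $\cur{L}$, and in rigid cohomology these are compatible with Frobenius. For the Gysin triangles see \cite{Ber97,Tsu99}; for the others this is functoriality. By the five lemma, (\ref{dr}) is an isomorphism for all $\cur{U}\in\cur{L}$.

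The module $\tilde x^*\ol{\cur{H}}$ over $W\pow{t}[1/p]$ has a logarithmic connection with nilpotent residue $R=\sum e_j\Res_j$. It is solvable at the boundary of the disc, since (\ref{dr}) gives it a Frobenius structure there. By Christol's transfer theorem \cite[Theorem 13.7.1]{Ked10}, its canonical formal isomorphism with
$$\bigl(\ol{\cur{H}}_y\otimes K\pow{t},\ d+R\,dt/t\bigr)$$
is defined over $\rk^+$. Marmora's representation is therefore $\ol{\cur{H}}_y\otimes K^{\mathrm{un}}$, with trivial action of inertia and monodromy operator $\pm R$. The element $w$ acts by the linearised $q$-power Frobenius. All of this is natural in $\cur{H}$, which proves (1) and (2).

Now let $\cur{U}=\cur{Y}$ be smooth and projective. Then $\cur{H}$ realises the relative rigid cohomology of $\cur{Y}_k/S'_k$, which is an overconvergent $F$-isocrystal whose formation commutes with base change \cite[Th\'eor\`eme 5]{Ber86}, \cite[\S4]{Tsu03b}. Checking over $\ek$, we see that (\ref{dr}) respects Frobenius.

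Let $D$ be the residue polydisc of $y_0$ in $\ol S$. A logarithmic connection with nilpotent residues which extends an overconvergent isocrystal is unipotent on $D$ \cite[\S\S3.6, 6.3, 6.4]{Ked07}. That is,
$$\ol{\cur{H}}|_D=\Bigl(\ol{\cur{H}}_y\otimes\cur{O}_D,\ d+\sum_{j\leq r}\Res_j\,dt_j/t_j\Bigr).$$
Let $\sigma$ be the Frobenius lift with $\sigma(t_j)=t_j^q$ for all $j$. The Frobenius structure $\Phi:\sigma^*\cur{H}\to\cur{H}$ is defined where $|t_1\cdots t_r|$ is close to $1$. Expand it as a Laurent series in the above trivialisation. Since it is horizontal and the residues are nilpotent, it is constant and satisfies $\Res_j\Phi=q\Phi\Res_j$.

The Frobenius of $\tilde x^*\cur{H}$ is the composite of $\tilde x^*\Phi$ with a Taylor isomorphism. In this trivialisation, the latter is the exponential of a linear combination of the $\Res_j$. Hence $N_j\phi_p=q\phi_pN_j$, and $\phi_p=\Phi$ on $\bigcap_j\ker\Res_j$.

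Finally, a class
$$v\in H^i_\rig(\ol{\cur{Y}}_{y_0}/K)=H^i_\dR(\bar f^{-1}(D))$$
restricts to a horizontal section of $\cur{H}$ on $D\setminus Z$, that is to an element $s(v)$ of $\bigcap_j\ker\Res_j$. The map $s$ agrees with the complex specialisation map. Indeed, both can be calculated on the formal completion of $\ol{\cur{Y}}_K$ along $\ol{\cur{Y}}_{y,K}$, whose de Rham cohomology becomes $H^i(\ol{\cur{Y}}_y)\otimes\CC$ over $\CC$ \cite{Har}. This identification is the one used above, since both are compatible with pullback to $Y_\bu$. By Lemma \ref{tube} in the appendix, $s$ takes Frobenius to $\Phi$. This proves (3).
\end{proof}

\subsection{Independence of $\ell$}

\begin{proof}[Proof of Theorem \ref{main}] We keep the above notation. Let $\cur{Y}\in\cur{L}$ be smooth and projective. The specialisation map $H^i(\ol{\cur{Y}}_y)\to V^i(\cur{Y})$ is induced by a morphism of good motives, and the Frobenius on its source is rational. Since $\ol{\cur{Y}}_\CC$ is smooth and $\bar f$ is projective, the local invariant cycle theorem \cite[6.2.9]{BBD} says that its image is $\bigcap_j\ker N_j$. By Proposition \ref{comp}(3) and Lemma \ref{dev}(2), the Frobenius on $V^i(\cur{Y})$ is rational.

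Proposition \ref{comp}(2) and Lemma \ref{dev}(1) now show, by induction along the list, that the Frobenius on $V^i(\cur{U})$ is rational for all $\cur{U}\in\cur{L}$ and all $i$. The subspace $\ker N^j$ is admissible. It is also stable, since by Proposition \ref{comp}(1) it gives the kernel of the $j$th power of the monodromy operator for every $\ell$. Hence the trace of $w$ on this kernel is rational and independent of $\ell$.

This applies to the two diagrams computing $H^i(\cur{X}_x)$ and $H^i_c(\cur{X}_x)$. The integer $m$ was chosen before $k$, $x$ and $w$, so Lemma \ref{kernels} completes the proof.
\end{proof}

\begin{cor}\label{degree} For all $n,d$ there is a number $p_0(n,d)$ with the following property. Let $k$ be finite of characteristic $p>p_0(n,d)$. Let $X=X_1\setminus X_2$, where $X_1,X_2\subset\PP^n_{k\lser{t}}$ are closed subschemes defined by forms of degree at most $d$. Then for all $i$ the families $\{H^i_\ell(X)\}_\ell$ and $\{H^i_{c,\ell}(X)\}_\ell$, including $\ell=p$, are weakly compatible.
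\end{cor}

\begin{proof} The number of linearly independent forms is bounded in terms of $n$ and $d$. All such $X$ are therefore fibres of one family over an affine space over $\Z$, to which we apply Theorem \ref{main}.
\end{proof}

\begin{cor} Let $X$ be defined by equations and inequations as above, over a global function field of characteristic $p>p_0(n,d)$. At every place, the local $L$-factor and the conductor of each $H^i_\ell(X)$ and $H^i_{c,\ell}(X)$ are independent of $\ell$, including $\ell=p$, and the $L$-factor has rational coefficients.
\end{cor}

\begin{proof} Apply Corollary \ref{degree} over each completion. Both invariants depend only on the Frobenius semisimplification.
\end{proof}

\begin{rem} The hypothesis that $F$ has characteristic $p$ was needed only for $\ell=p$. If the prime $\ell=p$ is omitted from all definitions and statements, the same proof gives Theorem \ref{main} for points $x$ with values in any finite extension of $\Q_p$, with $p\nmid m$.
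\end{rem}

\appendix

\section{Frobenius and the specialisation map}

We keep the notation of the proof of Proposition \ref{comp} for $\ell=p$. The following compatibility needs an argument, because $\Phi$ is defined only near the boundary of $D$, whereas $v$ need not extend beyond $D$.

\begin{lem}\label{tube} For $v\in H^i_\rig(\ol{\cur{Y}}_{y_0}/K)$ we have $\Phi(s(v))=s(\mathrm{Frob}^*v)$.
\end{lem}

\begin{proof} Let $\mathfrak{S}$ be an affine open neighbourhood of $y_0$ in the $p$-adic completion of $\ol S$, on which the $t_j$ are coordinates. Let $\mathfrak{P}\to\mathfrak{S}$ be the corresponding part of the completion of $\ol{\cur{Y}}$, and put $g=t_1\cdots t_r$. Embed $\mathfrak{P}_k$ in $\mathfrak{P}\times_W\mathfrak{P}$ as the graph of Frobenius, and let $T$ be its tube, with projections $p_1,p_2$. By the definition of functoriality in rigid cohomology,
\begin{equation}\label{abs}
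p_1^*\mathrm{Frob}^*v=p_2^*v
\end{equation}
in the de Rham cohomology of the part of $T$ lying over $D$.

Let $T'\subset T$ be defined by $\bar fp_2=\sigma\bar fp_1$, and view it over $\mathfrak{S}_K$ via $\bar fp_1$. The structure $\Phi$ is likewise defined by the identities
\begin{equation}\label{rel}
p_1^*\Phi(\sigma^*\xi)=p_2^*\xi
\end{equation}
in the overconvergent relative de Rham cohomology of $T'$, where $\xi$ runs through finitely many generators of $\cur{H}$. Fix $|p|<\eta<1$. The closed tube of radius $\eta$ in $T'$ is quasi-compact. So (\ref{rel}) already holds on its part over $|g|\geq\lambda$, for some $\lambda<1$.

For a point $z\in D$ with $|g(z)|\geq\lambda$, let $T_z\subset\cur{Y}_z\times\cur{Y}_{\sigma(z)}$ be the fibre of the open tube of radius $\eta$ in $T'$. Combining (\ref{abs}) and (\ref{rel}), we see that the values at $z$ of $\Phi(\sigma^*s(v))$ and $s(\mathrm{Frob}^*v)$ have the same image under
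$$p_1^*:H^i_\dR(\cur{Y}_z)\longrightarrow H^i_\dR(T_z).$$
Both sections are constant in our trivialisation. It therefore suffices to show that this map is an isomorphism when $\lambda$ is close to $1$.

Locally on $\mathfrak{P}$, choose \'etale coordinates over $W$ and the associated Frobenius lift. These identify $T$ with the product of $\mathfrak{P}_K$ and an open unit polydisc, with coordinates $u$. Over $\cur{Y}_z$, the space $T_z$ is given by $|u|<\eta$ and $d$ equations
$$G_0+Ju+G_2(u)=0.$$
Here $|G_0|\leq|p|$, the series $G_2$ is integral of order at least two, and $J$ is the Jacobian matrix of $\bar f$, pulled back by the Frobenius lift. Since $\bar f$ is smooth away from $g=0$, the largest $d\times d$ minor of $J$ has absolute value at least $\lambda^c$, for a constant $c$.

Take $\lambda$ so close to $1$ that $|p|<\eta\lambda^c$ and $\eta<\lambda^c$. Work on a rational subdomain where a given minor is the largest, and write $J=(J_1,J_2)$ and $u=(u_1,u_2)$ accordingly. The matrix $J_1^{-1}J_2$ is integral, and the equations become
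$$u_1=-J_1^{-1}J_2u_2-J_1^{-1}\bigl(G_0+G_2(u)\bigr).$$
For $|u_2|<\eta$, the right hand side is a contraction of the polydisc $|u_1|<\eta$. Hence $T_z\to\cur{Y}_z$ is locally the projection from a product with an open polydisc, and the Poincar\'e lemma completes the proof.
\end{proof}

\end{document}
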